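\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RB}{\mathrm{RB}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\msg}[2]{\langle #1,#2\rangle}

\title{The Depth of Reliable Broadcast under Asymmetric Trust}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Under asymmetric trust, each process makes its own assumption about which others may be Byzantine. A correct process has depth one if its assumption is right, depth two if it has a quorum of processes of depth one, and so on. We determine the least depth at which asynchronous, signature-free reliable broadcast can be guaranteed, a question posed by Amores-Sesar, Cachin, Kamp, and Villacis. If the trust assumptions are publicly known, the answer is one, although depth two was thought to be necessary. More precisely, we characterize the systems in which all processes of depth one can be served: for each sender, a form of the $B^3$ quorum-intersection condition is necessary and sufficient. Our protocol has good-case latency $2n+3$ for $n$ processes, and in some systems no protocol does better than $n-2$. If each process knows only its own assumption, the answer is three: no protocol achieves depth two.
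\end{abstract}

\section{Introduction}

\subsection{Motivation \& Results}

Four processes run a broadcast service, and each has its own opinion about which of the others may fail. Table~\ref{tab:ex} lists these opinions, together with the \emph{quorums}, which are the sets that remain when a feared failure occurs. The sender is $p_1$. Suppose that it broadcasts $0$ and that $p_3$ alone is faulty. Since $p_2$ anticipated this failure, it would like to receive the usual guarantees.

\begin{table}[h]
\centering
\begin{tabular}{@{}ccc@{}}\toprule
process & maximal sets that may fail & minimal quorums\\ \midrule
$p_1$ & $\{p_2,p_4\}$ & $\{p_1,p_3\}$\\
$p_2$ & $\{p_3\}$,\ $\{p_1\}$ & $\{p_1,p_2,p_4\}$,\ $\{p_2,p_3,p_4\}$\\
$p_3$ & $\{p_1,p_4\}$,\ $\{p_2\}$ & $\{p_2,p_3\}$,\ $\{p_1,p_3,p_4\}$\\
$p_4$ & $\emptyset$ & $\{p_1,p_2,p_3,p_4\}$\\ \bottomrule
\end{tabular}
\caption{Four trust assumptions.}
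\label{tab:ex}
\end{table}

The standard protocol is that of Bracha \cite{Bracha}, adapted to this setting in \cite{ACTZ}. A process repeats a \textsc{ready} message once it has received it from a set that meets all of its quorums, and delivers once it has received it from a quorum. Let $p_3$ send \textsc{ready} for the value $1$. Then $p_4$, which fears nobody, repeats it, and so does $p_2$, which never suspects $p_4$. Now $p_2$ holds the message from $\{p_2,p_3,p_4\}$ and delivers a value that was never broadcast. It was right about the failures, and it was misled by a correct process that was wrong about them. Merging the four opinions into one does not help: the feared sets $\{p_3\}$, $\{p_2,p_4\}$, and $\{p_1,p_4\}$ cover all processes, so no symmetric protocol tolerates all three.

A correct process whose assumption is right is called \emph{wise}. Because of examples like this one, the literature promises reliable broadcast only to processes that are more than wise. Alpos et al.\ \cite{ACTZ} require a \emph{guild}, a set of wise processes that contains a quorum for each of its members. Amores-Sesar, Cachin, Kamp, and Villacis \cite{ACKV25} grade this requirement by \emph{depth}: wise processes have depth one, those with a wise quorum have depth two, and so on. They solve reliable broadcast at depth three, rule out depth one for a class of algorithms that they call quorum-based, and leave depth two open. In \cite[Section 3.2]{ACKV26} they ask for the least possible depth in two settings. With \emph{known quorums}, every process knows all trust assumptions. With \emph{unknown quorums}, it knows only its own. They take depth two to be a lower bound in both, and conclude that asymmetric trust cannot solve reliable broadcast in more failure scenarios than symmetric trust.

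We answer the question in both settings. The standing hypothesis in this literature is the $B^3$ condition of Damg{\aa}rd et al.\ \cite{DDFN}, which generalizes the bound $n>3f$.
\begin{enumerate}[label=\arabic*),leftmargin=*]
\item With known quorums, $B^3$ suffices to serve \emph{every wise process} (Proposition~\ref{prop:suff}). In fact a slightly weaker condition, which depends on the sender, is both sufficient and necessary (Proposition~\ref{prop:nec}). The system in Table~\ref{tab:ex} satisfies $B^3$, so asymmetric trust does solve reliable broadcast in cases where symmetric trust cannot.
\item This takes time. With a correct sender our protocol delivers within $2n+3$ message delays, and there are $B^3$ systems in which every protocol needs $n-2$ (Proposition~\ref{prop:time}).
\item With unknown quorums, no protocol achieves depth two (Proposition~\ref{prop:unknown}). The protocol of \cite{ACKV25} is therefore optimal in that setting.
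\end{enumerate}
We also show that the first result does not extend to consensus (Proposition~\ref{prop:cons}).

The positive result rests on separating what a process believes from what it is willing to relay. A process that delivers must allow for failure scenarios in which other processes are wise, and those processes allow for scenarios of their own. We record such a succession of hypothetical scenarios in a \emph{chain} of quorums. Every correct process helps to certify chains, whether or not it regards their scenarios as possible, and consults its own assumption only when it delivers. It turns out that $B^3$, a condition on pairs of processes, controls chains of any length.

\subsection{Related Literature}

The two papers \cite{ACKV25,ACKV26} are the nearest to ours. Besides posing the question, \cite{ACKV26} shows that the failure sets that leave some process with depth two form a valid symmetric assumption. With known quorums, this gives depth two by running a symmetric protocol. The same paper shows that this reduction cannot reach depth one, and it gives no protocol for depth two with unknown quorums.

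Asymmetric trust was introduced in \cite{DDFN}, where $B^3$ is stated as the condition for \emph{synchronous} broadcast. The asynchronous theory is developed in \cite{ACTZ}, which gives consistent broadcast for wise processes and reliable broadcast for guilds. Losa et al.\ \cite{LGM} and Li et al.\ \cite{LCL} work with related models and with assumptions similar to a guild. Li et al.\ also prove that quorum intersection and availability are insufficient, again for a restricted class of algorithms. Section~\ref{sec:qb} explains how these negative results fit with ours.

Several ingredients of our proofs have antecedents. In Heterogeneous Paxos \cite{SWRM}, acceptors run a phase separately for each learner and withhold messages that conflict with earlier ones. That protocol relies on signatures, which make evidence transferable, and on partial synchrony; we have neither. Our repeated confirmations extend those of \cite{Bracha}, and labelling reports by their provenance goes back to \cite{PSL}. The latency bound removes one round at a time, in the manner of \cite{FL}. Under a common threshold assumption, three rounds always suffice; see \cite{ARX}.

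\subsection{Synopsis}

Section~\ref{sec:back} fixes the model. Section~\ref{sec:derived} builds chains, clashes, and the protocol, and Section~\ref{sec:char} gives the characterization and the latency bound. Section~\ref{sec:unknown} treats unknown quorums. Section~\ref{sec:disc} discusses earlier impossibility results, consensus, and cost. The proofs are in Appendix~\ref{app}.

\section{Background Knowledge}
\label{sec:back}

\subsection{Communication Framework}

A set $P$ of $n$ processes communicates over asynchronous, authenticated point-to-point channels. There are no signatures and no other cryptographic setup. In an execution, a set $D\subseteq P$ of \emph{correct} processes follows the protocol. The others are \emph{faulty} and may send anything. Executions are fair: correct processes keep taking steps, and messages between them eventually arrive.

A \emph{run} is a finite initial part of an execution. If the members of a set $D$ have followed the protocol in a run, then the run extends to an execution with correct set $D$ in which no further message from outside $D$ arrives. Our protocol is deterministic. Our impossibility results also cover protocols that toss coins, provided that safety holds in every execution and liveness holds with probability one.

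When we measure time, all processes start at time $0$, steps are instantaneous, and a message between correct processes takes at most one unit.

\subsection{Trust \& Related Objects}

An \emph{asymmetric fail-prone system}, or simply a \emph{system}, gives each $i\in P$ a nonempty family $\A_i$ of subsets of $P\setminus\{i\}$ that is closed under taking subsets. These are the failure sets that $i$ \emph{tolerates}.\footnote{In \cite{ACTZ,ACKV25}, only the maximal sets are listed, and they may contain $i$. Deleting $i$ from them preserves $B^3$ and does not change the depth of any process. Our minimal quorums are the ``canonical'' quorums of those papers.} The \emph{quorums} of $i$ are the members of
\[
\Q_i:=\{P\setminus F : F\in\A_i\}.
\]
Every quorum of $i$ contains $i$, and every superset of a quorum of $i$ is a quorum of $i$. We often specify a system by its quorums.

\begin{definition}[Wisdom \& Depth]
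Fix an execution with correct set $D$. A process $i$ is \emph{wise} if $D\in\Q_i$. Every correct process has \emph{depth} $0$. For $d\ge1$, a process has depth $d$ if it has a quorum all of whose members have depth $d-1$.
\end{definition}

Thus depth $d$ implies depth $d-1$, and depth one is the same as being wise.

\begin{definition}[$B^3$ Conditions]
A system satisfies $B^3$ if
\[
C\cap C'\notin \A_i\cap\A_j\qquad\text{for all } i,j\in P,\ C\in\Q_i,\ C'\in\Q_j .
\]
Given $\sigma\in P$, it satisfies $B^3(\sigma)$ if $(C\cap C')\cup\{\sigma\}\notin\A_i\cap\A_j$ for all such $i,j,C,C'$.
\end{definition}

Clearly $B^3$ implies $B^3(\sigma)$ for every $\sigma$. Conversely, if $B^3(\sigma)$ holds for every $\sigma$ and any two quorums intersect, then $B^3$ holds. We say that $i$ \emph{relies on} $x$ if $x$ belongs to every quorum of $i$, that is, to no member of $\A_i$. Every process relies on itself.

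\begin{remark}[A Test for $B^3$]
\label{rem:test}
If $C\cap C'$ contains a process on which $i$ or $j$ relies, for all $i,j\in P$, $C\in\Q_i$, and $C'\in\Q_j$, then $B^3$ holds. The requirement is automatically met when $i=j$ or when one of $C,C'$ is $P$.
\end{remark}

\begin{example}[Running Example]
In Table~\ref{tab:ex}, $p_1$ relies on $p_1$ and $p_3$, while $p_2$ relies on $p_2$ and $p_4$. Every quorum of $p_2$ or $p_3$ meets $\{p_1,p_3\}$, and any quorum of $p_2$ meets any quorum of $p_3$ in $p_2$ or $p_4$. So $B^3$ holds. If $p_3$ alone fails, then $p_2$ is the only wise process and nobody has depth two.
\end{example}

\subsection{Broadcast Problems}

A designated sender $\sigma\in P$ may \emph{broadcast} one value from a set that contains $0$ and $1$. The following definition is from \cite{ACKV25}.

\begin{definition}[Reliable Broadcast at Depth $d$]
A protocol solves $\RB[d]$ if every execution has the following properties.
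\begin{itemize}[leftmargin=*,itemsep=0pt]
\item \emph{Validity.} If $\sigma$ is correct and broadcasts $v$, then every process of depth $d$ eventually delivers $v$.
\item \emph{Integrity.} A process of depth $d$ delivers at most once. If $\sigma$ is correct, such a process delivers only a value that $\sigma$ has already broadcast.
\item \emph{Consistency.} Processes of depth $d$ do not deliver different values.
\item \emph{Totality.} If one process of depth $d$ delivers, then all of them eventually deliver.
\end{itemize}
\end{definition}

A solution of $\RB[d]$ also solves $\RB[d+1]$. With \emph{known quorums}, the programs of the processes may depend on the whole system. With \emph{unknown quorums}, the program of $i$ depends only on $P$, $\sigma$, $i$, and $\Q_i$, and the protocol must work in every system that satisfies $B^3$. Processes are then free to tell each other their quorums, but faulty ones may lie. We assume known quorums except where stated otherwise.

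\begin{theorem}[{\cite[Theorem 2]{ACKV25}; see also \cite[Table 1]{ACKV26}}]
\label{thm:three}
There is a protocol with unknown quorums that solves $\RB[3]$.
\end{theorem}

\section{Derived Objects}
\label{sec:derived}

Fix a system and a sender $\sigma$. Let $q$ be the number of sets that are a minimal quorum of some process. Let $\R$ be the family of all unions of two such sets, not necessarily distinct, so that $|\R|\le q^2$. Put $L:=2n+1$.

\subsection{Chains}

Suppose that $i$ delivers after hearing from a quorum $C_1$. The correct set might be another quorum $C_2$ of $i$. In that case all wise processes must deliver after hearing from $C_2$ alone. One of them may in turn consider a third set $C_3$ possible, and so on.

\begin{definition}[Chain]
A \emph{chain} is a tuple $W=(v;C_1,\dots,C_k)$, where $k\ge1$, $v$ is a value, and $C_1,\dots,C_k$ are distinct members of $\R$, such that:
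\begin{enumerate}[label=\arabic*),itemsep=0pt]
\item for each $s<k$, some process has both $C_s$ and $C_{s+1}$ as quorums;
\item $\sigma\notin C_s$ for each $s\ge2$.
\end{enumerate}
We write $|W|:=k$, $\last(W):=C_k$, and $W[s]:=(v;C_1,\dots,C_s)$. For $s\le k$, we let
\[
U_s(W):=C_s\cap(C_{s+1}\cup\dots\cup C_k),\qquad \lambda_s(W):=L-|U_s(W)|.
\]
\end{definition}

Note that $\lambda_k(W)=L$ and that $\lambda_s(W)\ge n+1$ always. The members of $\last(W)$ certify $W$ by sending messages $\msg{W}{a}$ of increasing \emph{level} $a\in\{0,\dots,L\}$. Each level above $0$ reports that the previous level has been received from all of $\last(W)$. One level can be lost whenever a new member of $C_s$ is called on to vouch for $W[s]$, and $\lambda_s$ accounts for these losses.

\subsection{Clashes}

A correct process cannot commit to a single value in all chains, since it may have been misled about one chain and still be needed for another. It refuses only the following combinations of messages.

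\begin{definition}[Trail \& Clash]
Let $W=(v;C_1,\dots,C_k)$ and $W'=(v';C'_1,\dots,C'_h)$ be chains with $v\ne v'$. A \emph{trail} is a finite sequence of quadruples $(s,a;t,b)$ that starts at $(1,0;1,0)$ and proceeds by steps of two kinds:
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item a \emph{left step} from $(s,a;t,b)$ to $(s^+,1;t,b+1)$, where $s<s^+\le k$ and $C_s\cap C_{s^+}\cap C'_t\ne\emptyset$;
\item a \emph{right step} from $(s,a;t,b)$ to $(s,a+1;t^+,1)$, where $t<t^+\le h$ and $C_s\cap C'_t\cap C'_{t^+}\ne\emptyset$.
\end{itemize}
The messages $\msg{W}{a}$ and $\msg{W'}{b}$ \emph{clash} if there is a trail that ends at $(k,a;h,b)$ and whose second and fourth entries never exceed $n+1$.
\end{definition}

Clashing is symmetric. If $(s,a;t,b)$ occurs on a trail that witnesses a clash, then $\msg{W[s]}{a}$ and $\msg{W'[t]}{b}$ clash as well.

\subsection{The Chain Protocol}

\begin{definition}[Chain Protocol]
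To broadcast $v$, the sender sends $v$ to all processes. Each process $y$ lets $v_y$ be the first value that it receives from $\sigma$ in this way. It executes the rules below whenever they apply, one message at a time. It sends each message at most once, and to all processes including itself.
\begin{description}[leftmargin=1em]
\item[Start.] If $W=(v_y;C_1)$ is a chain and $y\in C_1$, send $\msg{W}{0}$.
\item[Extend.] If $W=(v;C_1,\dots,C_k)$ is a chain with $k\ge2$ and $y\in C_k$, send $\msg{W}{0}$ once both of the following hold:
\begin{enumerate}[label=\alph*),itemsep=0pt]
\item for some process $i$, the first chain that $y$ has received as an announcement from $i$ is $W[k-1]$;
\item either $y\notin C_1\cup\dots\cup C_{k-1}$, or $y$ has sent $\msg{W[s]}{\lambda_s(W[k-1])}$, where $s$ is the largest index below $k$ with $y\in C_s$.
\end{enumerate}
\item[Climb.] If $y\in\last(W)$, $a<L$, and $y$ has received $\msg{W}{a}$ from every member of $\last(W)$, send $\msg{W}{a+1}$, unless it clashes with a message that $y$ has already sent.
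\item[Deliver.] The first time that $y$ has received $\msg{W}{L}$ from every member of $\last(W)$, for some chain $W$ with $\last(W)\in\Q_y$, deliver the value of $W$ and \emph{announce} $W$.
\end{description}
A process continues to execute the first three rules after it delivers.
\end{definition}

\begin{example}[Continued: Chains \& Clashes]
Let $\sigma=p_1$ be faulty, so that $p_2$ and $p_3$ are wise. Suppose that $p_3$ delivers through $W=(0;\{p_1,p_3,p_4\})$ and that $p_1$ then falls silent. The announcement of $W$ activates the chain $V=(0;\{p_1,p_3,p_4\},\{p_2,p_3,p_4\})$, through which $p_2$ delivers. Now consider $W'=(1;\{p_1,p_2,p_4\})$. Since $p_4$ lies in all three sets, $\msg{V}{1}$ clashes with $\msg{W'}{1}$, and $p_2$ will not send both. This refusal does no harm. To be in a position to send both, $p_2$ would need messages from $p_4$ that show $p_4$ to be faulty.
\end{example}

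\section{Characterization}
\label{sec:char}

The first two propositions identify the systems in which all wise processes can be served.

\begin{proposition}
\label{prop:suff}
If a system satisfies $B^3(\sigma)$, then the following hold.
\begin{enumerate}[label=\arabic*),itemsep=0pt]
\item The chain protocol solves $\RB[1]$ with sender $\sigma$.
\item If $\sigma$ is correct and broadcasts at time $0$, then every wise process delivers by time $2n+3$.
\item In every execution, the correct processes send $O(n^4q^2)$ messages, each consisting of one value and $O(nq^2)$ further bits.
\end{enumerate}
\end{proposition}

\begin{proposition}
\label{prop:nec}
If a system violates $B^3(\sigma)$, then no protocol solves $\RB[1]$ with sender $\sigma$.
\end{proposition}

\begin{example}[Continued: Beyond Symmetric Trust]
By Proposition~\ref{prop:suff}, a single protocol serves $p_2$ when $p_3$ fails, serves $p_1$ when $p_2$ and $p_4$ fail, and serves $p_3$ when $p_1$ and $p_4$ fail. No process has depth two in any of these scenarios. If instead every correct process had to be served in all three, then $B^3(p_1)$ would fail, and Proposition~\ref{prop:nec} would exclude any solution.
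\end{example}

The linear number of levels cannot be avoided. In particular, no variant of Bracha's protocol with a fixed number of phases can prove Proposition~\ref{prop:suff}.

\begin{proposition}
\label{prop:time}
For every $n\ge3$, there are a $B^3$ system on $n$ processes and a sender $\sigma$ with the following property. Every protocol for $\RB[1]$ has an execution in which $\sigma$ is correct and broadcasts at time $0$, but some wise process does not deliver before time $n-2$.
\end{proposition}

\section{Known vs.\ Unknown Quorums}
\label{sec:unknown}

The chain protocol uses knowledge of the system to check that consecutive sets in a chain are quorums of a common process. Its proof applies $B^3$ to processes that may be far apart in a chain and that may be faulty in the actual execution. With unknown quorums, such processes can invent their assumptions. A succession of scenarios can then satisfy $B^3$ one at a time, even though the assumptions used at its two ends are incompatible. This defeats every protocol, even at depth two.

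\begin{proposition}
\label{prop:unknown}
No protocol with unknown quorums solves $\RB[2]$. This holds already for $n=22$.
\end{proposition}

\begin{corollary}
\label{cor}
The least $d$ for which $\RB[d]$ is solvable in all $B^3$ systems is $1$ with known quorums and $3$ with unknown quorums.
\end{corollary}

Table~\ref{tab:res} compares this with what was known.

\begin{table}[h]
\centering
\begin{tabular}{@{}lcc@{}}\toprule
 & known quorums & unknown quorums\\ \midrule
least depth achieved before & $2$ \cite{ACKV26} & $3$ \cite{ACKV25}\\
lower bound for quorum-based algorithms & $2$ \cite{ACKV25} & $2$ \cite{ACKV25}\\
least depth over all protocols & $\mathbf{1}$ & $\mathbf{3}$\\ \bottomrule
\end{tabular}
\caption{The depth required by reliable broadcast.}
\label{tab:res}
\end{table}

\section{Discussion}
\label{sec:disc}

\subsection{On Quorum-Based Algorithms}
\label{sec:qb}

Proposition~\ref{prop:suff} does not contradict the impossibility of $\RB[1]$ in \cite[Lemma 7]{ACKV25}. That lemma concerns quorum-based algorithms, a notion derived from \cite{LGM,LCL}. In such an algorithm a process reacts only to the sender and to members of its own minimal quorums. The chain protocol does not obey this restriction. In the running example, $p_1$ certifies chains together with $p_2$ and $p_4$, both of which it suspects. The counterexample in \cite{ACKV25} satisfies $B^3$, so the chain protocol solves $\RB[1]$ in it. The compiler theorem of \cite{ACKV26} is likewise unaffected. What fails, with known quorums, is the premise that reliable broadcast is among the tasks that require depth two.

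\subsection{On Consensus}

In binary consensus at depth one, each process proposes a bit, every wise process must decide, and wise processes must decide alike. We impose only \emph{weak validity}: if all processes are correct and propose the same bit, then no other bit is decided.

\begin{proposition}
\label{prop:cons}
In the system of Table~\ref{tab:ex}, no protocol solves binary consensus at depth one, even with known quorums.
\end{proposition}

So the conditions for reliable broadcast and for randomized consensus, which are both $n>3f$ under a common threshold, differ under asymmetric trust. With known quorums and private channels, consensus at depth two follows from the compiler of \cite{ACKV26} and a symmetric protocol for general adversaries such as \cite{Chou}. We do not characterize the systems that admit consensus at depth one.

\subsection{On Cost}

The communication of the chain protocol is polynomial in the length of an explicit list of minimal quorums. That list can be exponentially long in $n$, and we do not know whether communication polynomial in $n$ alone is always achievable. The two latency bounds also leave a gap of a factor of about two.

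\appendix
\section{Proofs}
\label{app}

For the five lemmas and the proof of Proposition~\ref{prop:suff}, we assume $B^3(\sigma)$ and fix an execution of the chain protocol with correct set $D$. We write $W=(v;C_1,\dots,C_k)$ and $W'=(v';C'_1,\dots,C'_h)$. A process \emph{sends} a message if it does so at some point of the execution. The first lemma is the only place where $B^3(\sigma)$ is used directly.

\begin{lemma}
\label{lem:cross}
If $C,E\in\Q_i$ and $C',E'\in\Q_j$, with $\sigma\notin E\cup E'$, then $C\cap C'$ meets $E$ or $E'$.
\end{lemma}

\begin{proof}
Otherwise $(C\cap C')\cup\{\sigma\}$ is contained both in $P\setminus E\in\A_i$ and in $P\setminus E'\in\A_j$, contrary to $B^3(\sigma)$.
\end{proof}

\begin{lemma}
\label{lem:basic}
The following hold for every correct process $y$.
\begin{enumerate}[label=\arabic*),itemsep=0pt]
\item If $y$ sends $\msg{W}{a}$, then $y\in\last(W)$ and $y$ sends $\msg{W}{a'}$ for all $a'\le a$. If $a\ge1$, then every correct member of $\last(W)$ sends $\msg{W}{a-1}$.
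\item If $y$ sends $\msg{W}{0}$ and $y\in C_s$ for some $s<k$, then $y$ sends $\msg{W[s]}{a}$ for all $a\le n+1$.
\item The process $y$ does not send two clashing messages.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the rules, since $y$ climbs only after receiving its own previous message.

For Part (2), first let $s$ be the largest index below $k$ with $y\in C_s$. The claim for this $s$ follows from \textbf{Extend}, Part (1), and $\lambda_s(W[k-1])\ge n+1$. In particular, $y$ sends $\msg{W[s]}{0}$, and we can repeat the argument with $W[s]$ in place of $W$.

For Part (3), consider a trail that witnesses a clash. If it has no steps, the two messages have level $0$ and belong to chains of length one with different values. \textbf{Start} does not produce both. Otherwise both levels are positive, so both messages come from \textbf{Climb}, which would have withheld the later one.
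\end{proof}

The next lemma shows that every stage of a chain delivered by a wise process has support among the correct processes. This holds even if the processes that link its sets are not wise.

\begin{lemma}
\label{lem:back}
Suppose that a wise process $j$ delivers through the chain $W$. Then, for every $s\le k$, the set $C_s$ has a correct member, and every correct member of $C_s$ sends $\msg{W[s]}{\lambda_s(W)}$.
\end{lemma}

\begin{proof}
We use downward induction on $s$. For $s=k$, the claim follows from \textbf{Deliver}, since $j\in C_k\cap D$ and $\lambda_k(W)=L$.

Let $s<k$, and let $i$ have both $C_s$ and $C_{s+1}$ as quorums. Both $D$ and $C_k$ are quorums of $j$, and $\sigma\notin C_{s+1}\cup C_k$. By Lemma~\ref{lem:cross}, $C_s\cap D$ meets $C_{s+1}$ or $C_k$. Hence there is a correct $z\in U_s(W)$.

Let $t$ be the least index above $s$ with $z\in C_t$. By the induction hypothesis and Lemma~\ref{lem:basic}(1), $z$ sends $\msg{W[t]}{0}$. Since $s$ is the largest index below $t$ with $z\in C_s$, \textbf{Extend} shows that $z$ sends $\msg{W[s]}{\lambda_s(W[t-1])}$. Now $U_s(W[t-1])\subseteq U_s(W)\setminus\{z\}$, so
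\[
\lambda_s(W[t-1])\ge\lambda_s(W)+1 .
\]
By Lemma~\ref{lem:basic}(1), every correct member of $C_s$ sends $\msg{W[s]}{\lambda_s(W)}$.
\end{proof}

\begin{lemma}
\label{lem:prog}
Suppose that all members of $\last(W)$ are correct and send $\msg{W}{0}$. Then none of them sends a message that clashes with any $\msg{W}{a}$, and all of them send $\msg{W}{L}$.
\end{lemma}

\begin{proof}
Suppose that some $y\in C_k$ sends a message $\msg{W'}{b}$ that clashes with some $\msg{W}{a}$. Choose such an instance with $h=|W'|$ minimal, and take a trail that witnesses the clash. There are three cases.
\begin{itemize}[leftmargin=*]
\item \emph{The trail has no steps.} Then $a=0$, so $y$ sends both messages, contrary to Lemma~\ref{lem:basic}(3).

\item \emph{The last step is a left step.} It starts from some $(s,a^-;h,b-1)$ with $s<k$ and $a^-\le n+1$, and there is a process $z\in C_s\cap C_k\cap C'_h$. This process is correct because it lies in $C_k$. Since $y$ sends $\msg{W'}{b}$, Lemma~\ref{lem:basic}(1) shows that $z$ sends $\msg{W'}{b-1}$. Since $z$ sends $\msg{W}{0}$, Lemma~\ref{lem:basic}(2) shows that it sends $\msg{W[s]}{a^-}$. These two messages clash, contrary to Lemma~\ref{lem:basic}(3).

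\item \emph{The last step is a right step.} Then $b=1$, the step starts from some $(k,a-1;t,b^-)$ with $t<h$ and $b^-\le n+1$, and there is a process $z\in C_k\cap C'_t\cap C'_h$, which is again correct. By Lemma~\ref{lem:basic}(1), $z$ sends $\msg{W'}{0}$. By Lemma~\ref{lem:basic}(2), it sends $\msg{W'[t]}{b^-}$. This message clashes with $\msg{W}{a-1}$, contrary to the minimality of $h$.
\end{itemize}
So the exception in \textbf{Climb} never applies to $W$. By induction on $a$, all members of $C_k$ send $\msg{W}{a}$ for every $a\le L$.
\end{proof}

\begin{lemma}
\label{lem:short}
Let $v\neq v'$. If some trail for $W$ and $W'$ ends at a quadruple with indices $s$ and $t$, then $\msg{W[s]}{a}$ and $\msg{W'[t]}{b}$ clash for some $a,b\le n+1$.
\end{lemma}

\begin{proof}
Whether a step is allowed depends on the indices and not on the levels. Take a shortest trail that ends with indices $s$ and $t$. Consider $r$ consecutive left steps on it, through the indices $s_0<\dots<s_r$, with right index $u$. For $1\le m\le r$, choose $z_m\in C_{s_{m-1}}\cap C_{s_m}\cap C'_u$. If $z_m=z_{m'}$ for some $m<m'$, then a single left step leads from $s_{m-1}$ to $s_{m'}$, which shortens the trail. So the $z_m$ are distinct and $r\le n$.

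At the beginning of a maximal block of left steps, the fourth entry is $0$ or $1$, and each step in the block raises it by one and sets the second entry to $1$. So both entries are at most $n+1$ after every left step. The same argument applies to right steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
We first verify the four properties for wise processes, obtaining Part (2) along with validity, and then prove Part (3).

\emph{Integrity.} \textbf{Deliver} is executed at most once. Suppose that $\sigma$ is correct and that a wise process delivers through $W$. By Lemma~\ref{lem:back}, some correct $y\in C_1$ sends $\msg{W[1]}{0}$, so $v_y=v$ and $\sigma$ broadcasts $v$. The broadcast precedes the delivery, because the run that ends with the delivery could otherwise be extended to an execution in which $\sigma$ never broadcasts.

\emph{Validity and latency.} Suppose that $\sigma$ is correct and broadcasts $v$, and let $j$ be wise. Choose a minimal quorum $C\subseteq D$ of $j$, and let $V=(v;C)$. All members of $C$ send $\msg{V}{0}$, so by Lemma~\ref{lem:prog} they all send $\msg{V}{L}$. Hence $j$ delivers, and by integrity it delivers $v$. Since \textbf{Climb} is never blocked for $V$, a broadcast at time $0$ makes all members of $C$ send $\msg{V}{a}$ by time $a+1$. So $j$ delivers by time $L+2=2n+3$.

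\emph{Totality.} Suppose that a wise process $i$ delivers through $W$, and let $j$ be wise. If $\sigma$ is correct, the claim follows from integrity and validity. So let $\sigma\notin D$. Let $R\subseteq D$ be the union of a minimal quorum of $i$ and a minimal quorum of $j$. Then $R\in\R\cap\Q_i\cap\Q_j$ and $\sigma\notin R$. We find a chain $V$ with $\last(V)=R$ such that all members of $R$ send $\msg{V}{0}$.
\begin{itemize}[leftmargin=*]
\item If $R=C_s$ for some $s$, take $V=W[s]$ and apply Lemma~\ref{lem:back}.
\item Otherwise take $V=(v;C_1,\dots,C_k,R)$. This is a chain because $C_k,R\in\Q_i$. Every $y\in R$ eventually receives $W$ as the only announcement of $i$, which gives Condition (a) of \textbf{Extend}. If $y\in C_s$ for some $s\le k$, then $y$ sends $\msg{W[s]}{\lambda_s(W)}$ by Lemma~\ref{lem:back}, which gives Condition (b).
\end{itemize}
By Lemma~\ref{lem:prog}, all members of $R$ send $\msg{V}{L}$. So $j$ delivers, unless it has done so earlier.

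\emph{Consistency.} Suppose that wise processes $j$ and $j'$ deliver through $W$ and $W'$, with $v\neq v'$. By integrity, $\sigma\notin D$. Put $C_{k+1}:=D$ and $C'_{h+1}:=D$. For every $s\le k$, some process has both $C_s$ and $C_{s+1}$ as quorums: for $s=k$, this process is $j$. Moreover, $\sigma\notin C_{s+1}$. The same holds for $W'$.

Among the index pairs $(s,t)$ at which some trail for $W$ and $W'$ ends, choose one with $s+t$ maximal. By Lemma~\ref{lem:cross}, $C_s\cap C'_t$ meets $C_{s+1}$ or $C'_{t+1}$. By symmetry, assume that it meets $C_{s+1}$. If $s<k$, a further left step would be possible. So $s=k$, and $C_s\cap C'_t$ contains a correct process $y$.

By Lemma~\ref{lem:short}, $\msg{W[s]}{a}$ and $\msg{W'[t]}{b}$ clash for some $a,b\le n+1$. Since $\lambda_s(W)\ge n+1$ and $\lambda_t(W')\ge n+1$, Lemmas~\ref{lem:back} and~\ref{lem:basic}(1) show that $y$ sends both. This contradicts Lemma~\ref{lem:basic}(3).

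\emph{Communication.} A correct process sends level $0$ for at most $|\R|$ chains through \textbf{Start}. It does so for at most $n|\R|$ chains through \textbf{Extend}, since it heeds one announcement from each process. For each of these chains it sends at most $L+1$ messages to each of $n$ recipients, and it makes at most one announcement. The total over all correct processes is $O(n^4|\R|)$. A chain consists of one value and at most $|\R|\le q^2$ sets of $n$ bits each.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
This is the usual partition argument. Let $C\in\Q_i$ and $C'\in\Q_j$ be such that $F:=(C\cap C')\cup\{\sigma\}\in\A_i\cap\A_j$. Then $i\in C\setminus F$ and $j\in C'\setminus F$, and these two sets are disjoint. By validity, there is a run in which only $C\cup\{\sigma\}$ takes steps, $\sigma$ broadcasts $0$, and $i$ delivers $0$. Likewise, there is a run of $C'\cup\{\sigma\}$ in which $j$ delivers $1$.

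Now let $F$ be the faulty set. Its members behave toward $C\setminus F$ as in the first run and toward $C'\setminus F$ as in the second, and all other messages are delayed. Then $i$ and $j$ are wise and deliver different values.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
Let $N=n-2$ and $P=\{\sigma,c,x_1,\dots,x_N\}$. Define
\[
S_0=\{x_1,\dots,x_N\},\qquad S_t=\{c,x_t,x_{t+1}\}\ \ (1\le t<N),\qquad S_N=\{c,x_N\}.
\]
The quorums of $x_t$ are the sets that contain $S_{t-1}$ or $S_t$. The only quorum of $\sigma$ and of $c$ is $P$.

To apply Remark~\ref{rem:test}, it suffices to consider quorums $C$ of $x_t$ and $C'$ of $x_u$ with $t<u$. Then $C'$ contains $c$ and $x_u$, and $x_u$ relies on both. The set $C$ contains either $S_0$, and hence $x_u$, or else $c$. So $B^3$ holds.

Fix a protocol for $\RB[1]$. Let $\alpha$ be an execution in which $c$ is faulty and silent, all others are correct, $\sigma$ broadcasts $0$ at time $0$, and every message takes exactly one unit. In $\alpha$, the process $x_1$ is wise. Suppose that it delivers, necessarily $0$, by an integer time $r\le N-1$. Let $\eta_y(\rho)$ be the local history of $y$ in $\alpha$ through time $\rho$. No message is received in $\eta_y(0)$.

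We claim that for each $t=1,\dots,r+1$ there is a run in which $c$ and $x_t$ follow the protocol, $x_t$ delivers $0$, and:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item the history of $x_t$ begins with $\eta_{x_t}(r-t+1)$;
\item apart from the messages received in this initial part, neither $c$ nor $x_t$ receives anything from $\sigma,x_{t+1},\dots,x_N$.
\end{enumerate}
For $t=1$, take $\alpha$ through time $r$, with $c$ taking no step.

Suppose that the claim holds for some $t\le r$. Make $x_{t+1}$ correct as well, with history $\eta_{x_{t+1}}(r-t)$. In this history it sends all the messages that $x_t$ receives from it, by (i) and (ii). The messages that it needs from $x_t$ are sent within $\eta_{x_t}(r-t+1)$. It needs none from $c$, and faulty processes supply the rest. We schedule these two initial histories first, as in $\alpha$, and then the remaining steps of $c$ and $x_t$. All other messages between $x_{t+1}$ and $\{c,x_t\}$ stay in transit.

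This is a run with correct set $S_t$, for which $x_t$ and $x_{t+1}$ are both wise. Extend it with the faulty processes silent. By totality and consistency, $x_{t+1}$ delivers $0$. The run up to that moment proves the claim for $t+1$.

Finally, take $t=r+1\le N$. Neither $c$ nor $x_t$ has received anything from $\sigma,x_{t+1},\dots,x_N$. So their histories also occur in a run with correct set $S_t\cup\{\sigma\}$ in which the remaining correct processes have taken no step. There $x_t$ is wise and delivers a value that the correct sender has not broadcast. This contradicts integrity, so $x_1$ does not deliver in $\alpha$ before time $N=n-2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unknown}]
We construct six systems on the same processes, check that each satisfies $B^3$, and then follow one run through all of them.

\emph{The systems.} Call $1,\dots,6$ the \emph{stages}, and let
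\[
\mathcal K=\bigl\{\{1,2,3,4,5\},\ \{2,3,4,5,6\},\ \{1,6\}\bigr\}.
\]
Any two stages lie in a common member of $\mathcal K$. Besides $\sigma$, there are the following $5+4+12$ processes. Each such process $x$ has two sets of stages $J(x)\subseteq I(x)$.
\begin{center}
\begin{tabular}{@{}llcc@{}}\toprule
process $x$ & range & $I(x)$ & $J(x)$\\ \midrule
$\ell_s$ & $1\le s\le5$ & $\{s,s+1\}$ & $\{s,s+1\}$\\
$w_s$ & $1\le s\le4$ & $\{s,s+1,s+2\}$ & $\{s,s+1,s+2\}$\\
$m_{K,u}$ & $K\in\mathcal K$, $u\in K$ & $K$ & $\{u\}$\\ \bottomrule
\end{tabular}
\end{center}
Put $H_t=\{x\ne\sigma: t\in I(x)\}$ and $G_t=\{x\ne\sigma:t\in J(x)\}$, so that $G_t\subseteq H_t$. The \emph{nominal} quorums of $\ell_s$ are the sets that contain $G_s$ or $G_{s+1}$. Those of any other $x\neq\sigma$ are the sets that contain $H_u$ for some $u\in J(x)$. In either case, every nominal quorum of $x$ contains $G_u$ for some $u\in J(x)$, and so contains $x$. The only nominal quorum of $\sigma$ is $P$.

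In the system $\mathbb A^t$, the members of $H_t$ have their nominal quorums, and every other process has $P$ as its only quorum. If all members of $H_t$ are correct, then all members of $G_t$ are wise in $\mathbb A^t$. Hence $\ell_{t-1}$ and $\ell_t$, where defined, have depth two.

\emph{Each $\mathbb A^t$ satisfies $B^3$.} By Remark~\ref{rem:test}, it suffices to consider distinct $i,j\in H_t$, with quorums $C$ and $C'$. Choose $u\in J(j)$ with $G_u\subseteq C'$. Up to exchanging $i$ and $j$ beforehand, one of the following cases applies.
\begin{itemize}[leftmargin=*]
\item Suppose that $i=m_{K,s}$. Then $i$ relies on every member of $H_s$. Choose $K'\in\mathcal K$ that contains $s$ and $u$. Then $m_{K',u}\in H_s\cap G_u\subseteq C\cap C'$.
\item Suppose that $i$ is one of the $w_s$ and that $j$ is not of the form $m_{K,s}$. Then $J(i)$ and $J(j)$ are intervals of at most three stages that both contain $t$. Their union has at most five stages, so it lies in some $K\in\mathcal K$. The process $m_{K,u}$ belongs to $H_s$ for all $s\in J(i)$, so $i$ relies on it. It also belongs to $G_u\subseteq C'$.
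\item Suppose that $\{i,j\}=\{\ell_{t-1},\ell_t\}$. Then $w_{t-1}\in G_{t-1}\cap G_t\cap G_{t+1}$ belongs to all quorums of both.
\end{itemize}
In each case, $C\cap C'$ contains a process on which $i$ relies.

\emph{The run.} Suppose that a protocol with unknown quorums solves $\RB[2]$. Let every process execute the program that corresponds to its nominal quorums. For the members of $H_t\cup\{\sigma\}$, this is the program prescribed in $\mathbb A^t$. We schedule five phases.

In phase $1$, $\sigma$ broadcasts $0$. Only the members of $H_1\cup\{\sigma\}$ take steps, and only messages among them arrive, in a fair order. Continued forever, this would be an execution in $\mathbb A^1$ with correct set $H_1\cup\{\sigma\}$. By validity, $\ell_1$ delivers, and we end the phase there.

In phase $t$, for $2\le t\le5$, only the members of $H_t$ take steps. Only messages among them arrive, including those left over from earlier phases, in a fair order. Continued forever, the whole run would be an execution in $\mathbb A^t$ with correct set $H_t$. Indeed, the other processes are faulty there and are free to have behaved as they did. In this execution $\ell_{t-1}$ and $\ell_t$ have depth two, and $\ell_{t-1}$ has delivered. By totality, $\ell_t$ delivers, and we end the phase there.

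Now let $X=H_1\cap H_6$. It consists of the two processes $m_{\{1,6\},1}$ and $m_{\{1,6\},6}$, which belong to none of $H_2,\dots,H_5$. The members of $H_6\setminus X$ took no step in phase $1$, and in the later phases they received nothing from $X\cup\{\sigma\}$. Hence their histories also occur in a run in $\mathbb A^6$ with correct set $H_6\cup\{\sigma\}$, in which the members of $X\cup\{\sigma\}$ have taken no step and the faulty processes send the same messages as before. In this run $\ell_5\in H_6\setminus X$ has depth two and has delivered, although the correct sender has not broadcast. This contradicts integrity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
With unknown quorums, combine Theorem~\ref{thm:three} with Proposition~\ref{prop:unknown}, recalling that a solution at one depth is a solution at all larger depths. With known quorums, Proposition~\ref{prop:suff} gives depth one. A solution of $\RB[0]$ in any system serves all correct processes under all failures. It would therefore solve $\RB[1]$ in the system where each process tolerates the failure of all the others, which Proposition~\ref{prop:nec} excludes for $n\ge3$.
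\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cons}]
Suppose that a protocol exists. Since $\{p_1,p_2,p_4\}$ is a quorum of $p_2$, there is a run $\alpha_0$ in which only these three processes take steps, all propose $0$, and $p_2$ decides. By weak validity it decides $0$, because $p_3$ might be correct, slow, and proposing $0$. Likewise, there is a run $\alpha_1$ of $\{p_1,p_3\}$ in which both propose $1$ and $p_1$ decides $1$.

Now let the correct set be $\{p_2,p_3\}$. First the faulty processes lead $p_2$ through its history in $\alpha_0$ and $p_3$ through its history in $\alpha_1$. Then they fall silent, and $p_2$ and $p_3$ communicate. Since $p_3$ is wise, it decides some bit $b$. Let $\gamma$ be the resulting run.
\begin{itemize}[leftmargin=*]
\item Suppose that $b=1$. The histories of $p_2$ and $p_3$ in $\gamma$ also occur with correct set $\{p_2,p_3,p_4\}$, where $p_4$ has its history from $\alpha_0$ and its remaining messages are delayed. Then $p_2$ and $p_3$ are wise and decide $0$ and $1$.
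\item Suppose that $b=0$. The history of $p_3$ in $\gamma$ also occurs with correct set $\{p_1,p_3,p_4\}$. Here $p_1$ has its history from $\alpha_1$ and its remaining messages are delayed, $p_4$ has taken no step, and the faulty $p_2$ sends what it sent in $\gamma$. Then $p_1$ and $p_3$ are wise and decide $1$ and $0$.
\end{itemize}
In both cases, two wise processes disagree.
\end{proof}

\end{document}
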